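# Tangent plane schemes for the Landau–Lifshitz–Gilbert equation with magnetostriction: convergence without angle or step-size conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the linear, decoupled integrator of Baňas, Page, Praetorius and Rochat converges unconditionally on every shape-regular family of meshes, provided its implicitness parameter satisfies $\theta\ge\frac12+\nu_h$. Here $\nu_h$ is a computable, uniformly bounded measure of obtuseness that vanishes exactly under the angle condition. The threshold $\frac12$ is sharp. A projection-free variant converges unconditionally for all $\theta\ge\frac12$. For both schemes the limits satisfy the energy inequality, with no relation between time step and mesh size. If a regular solution exists, the whole sequence converges to it strongly.

## 1. Known results and what is new

Baňas, Page, Praetorius and Rochat [5] extended Alouges' tangent plane scheme [3] to the Landau–Lifshitz–Gilbert equation (LLG) coupled with elastodynamics. Each step solves two linear systems and normalizes the magnetization at the nodes. Let $h$ be the mesh size and $k$ the time step. Their main theorem gives weak subconvergence, as $h,k\to0$ independently, to a weak solution of bounded energy. It assumes $\theta\in(\frac12,1]$ and the *angle condition*: all off-diagonal entries of the stiffness matrix are nonpositive.

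To my knowledge, the best previous results on these restrictions are as follows.

- **Meshes.** The angle condition makes the nodal projection energy-decreasing (Bartels [6]). It can be avoided by dropping the projection, and with it the exact nodal constraint [1, 7]. Normington and Ruggeri [15] did this for magnetostriction, with $\theta\in(\frac12,1]$. The midpoint scheme [8] keeps the constraint but is nonlinear. Cai and Yang [10] proved that the projection decreases a lumped energy on Cartesian meshes.
- **The Crank–Nicolson value $\theta=\frac12$.** Convergence is known under $k=o(h)$ [3, 5]. The almost second-order schemes of [4, 12] avoid this condition by a stabilization with $(\theta-\frac12)/k\to\infty$, and require it otherwise.
- **Energy inequality.** For the coupled system, [15] proves that the limit satisfies the energy inequality if $k=o(h^9)$.
- **Uniqueness.** Weak–strong uniqueness is known for LLG without elasticity [11, 13].

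Recent work on other linear schemes, such as [2, 14], concerns the uncoupled equation.

This paper proves four things.

1. The algorithm of [5], with its nodal projection, needs no angle condition once $\theta\ge\frac12+\nu_h$.
2. The endpoint needs no step-size condition. In particular, $k=o(h)$ is unnecessary at $\theta=\frac12$: under the angle condition with projection, and on all shape-regular meshes without it.
3. The energy inequality holds with no step-size condition.
4. Weak–strong uniqueness holds for the coupled system and yields strong convergence.

Items 1 and 2 appear to be new even for LLG alone.

## 2. Setting and main results

### The problem

Let $\Omega\subset\mathbb R^3$ be a bounded polyhedral Lipschitz domain and $\Omega_T=(0,T)\times\Omega$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$. Let $V\subset H^1(\Omega)^3$ consist of the fields vanishing on a boundary part $\Gamma_D$ of positive measure. Fix $\ell\in V'$ and $\alpha>0$.

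The stiffness tensor $\mathbb C$ is bounded, symmetric and uniformly positive definite on symmetric matrices. The magnetostrain is given by a symmetric bilinear map $Z$ from $\mathbb R^3\times\mathbb R^3$ to symmetric matrices, with $L^\infty(\Omega)$ coefficients. Define the stress and the magnetostrictive field by
$$\sigma(u,m)=\mathbb C\big(\varepsilon(u)-Z(m,m)\big),\qquad H(u,m)\cdot\varphi=2\,\sigma(u,m):Z(m,\varphi),$$
where $\varepsilon(u)$ is the symmetric gradient. The lower-order field $\pi$ maps $\{m\in L^2(\Omega)^3:|m|\le1\}$ into a bounded subset of $L^2(\Omega)^3$. The system is
$$m_t-\alpha\, m\times m_t=-m\times\big(\Delta m+H(u,m)-\pi(m)\big),\qquad u_{tt}-\operatorname{div}\sigma=\ell ,$$
with $\partial_nm=0$ and initial data $m_0\in H^1(\Omega;\mathbb S^2)$, $u_0\in V$, $\dot u_0\in L^2(\Omega)^3$.

For $\pi=0$ this is the model of [15]. The model of [5] is the case $\Gamma_D=\partial\Omega$, $\ell=0$, after multiplying $t,u,\mathbb C,Z,\pi$ by positive constants. This rescaling also applies to the algorithm.

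A *weak solution* is a pair $m\in H^1(\Omega_T;\mathbb S^2)\cap L^\infty(0,T;H^1)$, $u\in L^\infty(0,T;V)$ with $u_t\in L^\infty(0,T;L^2)$, $m(0)=m_0$, $u(0)=u_0$, and
$$\int_0^T(\nabla m,m\times\nabla\zeta)=\int_0^T(F,m\times\zeta),\qquad F:=H(u,m)-\pi(m)-\alpha m_t-m\times m_t, \tag{1}$$
$$\int_0^T\big[-(u_t,\psi_t)+(\sigma,\varepsilon(\psi))-\ell(\psi)\big]=(\dot u_0,\psi(0)) \tag{2}$$
for all $\zeta\in C^\infty(\overline{\Omega_T})^3$ and all $\psi\in C^1([0,T];V)$ with $\psi(T)=0$. Since $|m|=1$, (1) is the usual weak Gilbert form.

Put $\|\sigma\|_*^2=(\mathbb C^{-1}\sigma,\sigma)$ and
$$\mathcal E=\tfrac12\|\nabla m\|^2+\tfrac12\|u_t\|^2+\tfrac12\|\sigma\|_*^2-\ell(u).$$
With $\mathcal E_0$ the energy of the initial data, the *energy inequality* is
$$\mathcal E(t)+\int_0^t\big[\alpha\|m_t\|^2+(\pi(m),m_t)\big]\le\mathcal E_0\quad\text{for a.e. }t. \tag{3}$$

### Meshes

We use a shape-regular family of conforming tetrahedral meshes resolving $\Gamma_D$. Quasi-uniformity is not assumed. Let $S_h$ be the continuous piecewise affine functions, $\phi_z$ the hat functions, $I$ the nodal interpolant, and $V_h=S_h^3\cap V$.

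For an edge $e$ with endpoints $y,z$, set $\kappa_e=-(\nabla\phi_y,\nabla\phi_z)$ and $\delta f=f_y-f_z$, where $f_y=f(y)$. Since the stiffness matrix has zero row sums, finite element functions satisfy
$$(\nabla f,\nabla g)=\sum_e\kappa_e\,\delta f\cdot\delta g. \tag{4}$$

The **obtuseness** $\nu_h$ is the least $\nu\ge0$ such that
$$\sum_{\kappa_e<0}|\kappa_e|\,|\delta f|^2\le\nu\|\nabla f\|^2\qquad\text{for all }f\in S_h .$$
Thus $\nu_h=0$ exactly when the angle condition holds. Let $z_i$ and $\lambda_i$ be the vertices and barycentric coordinates of an element $K$. Splitting $\kappa_e$ into its element contributions gives the computable bound
$$\nu_h\le\max_K\ \lambda_{\max}\Big(\sum_{i<j}(\nabla\lambda_i\cdot\nabla\lambda_j)_+\,(z_i-z_j)\otimes(z_i-z_j)\Big).$$
Hence $\nu_h$ is bounded in terms of shape regularity. Moreover, $\nu_h=O(\epsilon)$ if no dihedral angle exceeds a right angle by more than $\epsilon$.

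### The schemes

Let $k=T/N$ and $t_n=nk$. Start from $u^0\in V_h$ and $\dot u^0,m^0\in S_h^3$, with $|m^0|=1$ at the nodes. Set
$$p^n=I(m^n/|m^n|),\qquad \sigma^n=\sigma(u^n,p^n),\qquad \mathcal K^n=\{\varphi\in S_h^3:\varphi\cdot m^n=0\text{ at the nodes}\}.$$

**Step 1.** Find $v^n\in\mathcal K^n$ such that, for all $\varphi\in\mathcal K^n$,
$$(\nabla(m^n+\theta kv^n),\nabla\varphi)=F^n(\varphi), \tag{5}$$
where
$$F^n(\varphi)=\big(H(u^n,p^n),I(\varphi/|m^n|)\big)-\big(\pi(p^n)+\alpha v^n+m^n\times v^n,\varphi\big).$$

**Step 2.** With $w^n=kv^n$, use throughout one of the updates
$$\textbf{(P)}\quad m^{n+1}=I\frac{m^n+w^n}{|m^n+w^n|},\qquad\qquad\textbf{(F)}\quad m^{n+1}=m^n+w^n .$$

**Step 3.** Find $u^{n+1}\in V_h$ such that, with $\dot u^{n+1}=(u^{n+1}-u^n)/k$,
$$k^{-1}(\dot u^{n+1}-\dot u^n,\psi)+(\sigma^{n+1},\varepsilon(\psi))=\ell(\psi)\qquad\text{for all }\psi\in V_h. \tag{6}$$

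Both linear systems are coercive for $\theta\ge0$, and $|m^n|\ge1$ at the nodes. So the schemes are well defined.

In (P) we have $p^n=m^n$, and **(P) is exactly the algorithm of [5]**. Scheme (F) is that of [15] without mass lumping and with the additional nodal factor $1/|m^n|$ in the magnetostrictive load.

For a sequence $f^n$, let $f^-=f^n$ and $f^+=f^{n+1}$ on $(t_n,t_{n+1})$. Let $f_{hk}$ be the piecewise affine interpolant in time. As in [5], we assume that $\pi(p^-)\rightharpoonup\pi(m)$ in $L^2(\Omega_T)$ along any subsequence with $p^-\to m$ in $L^2(\Omega_T)$. The discrete energy is
$$\mathcal E^n=\tfrac12\|\nabla m^n\|^2+\tfrac12\|\dot u^n\|^2+\tfrac12\|\sigma^n\|_*^2-\ell(u^n).$$

**Theorem 1.** *Let $h,k\to0$ in any manner. Let $\theta=\theta(h,k)$ be bounded, with*
$$\theta\ge\tfrac12+\nu_h\ \text{ for (P)},\qquad \theta\ge\tfrac12\ \text{ for (F)}.$$
*Assume $(m^0,u^0,\dot u^0)\rightharpoonup(m_0,u_0,\dot u_0)$ in $H^1\times H^1\times L^2$.*

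**(a)** *The sequence $(m_{hk},u_{hk})$ is bounded in $H^1(\Omega_T)$, and every weak accumulation point is a weak solution. For small $k$ and all $j\le N$, with $C$ independent of $h$ and $k$,*
$$\mathcal E^j+k\sum_{n<j}\big[\alpha\|v^n\|^2+(\pi(p^n),v^n)\big]\le\mathcal E^0+Ck^{1/10}. \tag{7}$$

**(b)** *If the initial data converge strongly and $\pi$ is continuous in $L^2$, every accumulation point satisfies (3).*

**(c)** *In addition to the hypotheses of (b), suppose that $\pi$ is Lipschitz in $L^2$ and that there is a weak solution $(\bar m,\bar u)$ with*
$$\bar m\in W^{1,\infty}(\Omega_T),\qquad \nabla\bar m_t,\ \nabla\bar u_t,\ \bar u_{tt}\in L^2(\Omega_T),\qquad \sigma(\bar u,\bar m),\ \pi(\bar m)\in L^\infty(0,T;L^3).$$
*Then it is the only weak solution satisfying (3), and the whole sequence $(m_{hk},u_{hk})$ converges to it strongly in $H^1(\Omega_T)$.*

**Theorem 2.** *Let $0\le\theta<\frac12$, $\Omega=(0,1)^3$, $Z=0$ and $\pi=0$. There are uniform meshes with $\nu_h=0$, steps $k\simeq h$, and data $m^0\to(0,0,1)$ in $W^{1,\infty}$ for which (P) gives $\|\nabla m_{hk}\|_{L^2(\Omega_T)}\to\infty$.*

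So under the angle condition, $[\frac12,1]$ is exactly the set of $\theta\in[0,1]$ for which the algorithm of [5] converges unconditionally. On strongly obtuse meshes, $\frac12+\nu_h$ may exceed $1$, and I do not claim that this threshold is optimal when $\nu_h>0$.

**Conventions.** Constants $C$ are independent of $h,k,n$, and $k$ is small. A function defined *nodewise* is the finite element function with the stated nodal values. For affine $f$, the quantity $\|f\|_{L^s(K)}^s$ is equivalent to $|K|\max_{z\in K}|f_z|^s$. Hence nodal inequalities imply the corresponding integral inequalities up to constants. We put $[f]^2=\sum_e|\kappa_e||\delta f|^2$, so that
$$\|\nabla f\|^2\le[f]^2\le(1+2\nu_h)\|\nabla f\|^2 .$$
Nodewise composition with a 1-Lipschitz map does not increase $[\,\cdot\,]$.

## 3. The nodal projection on an arbitrary mesh

The following inequality replaces the lemma of [6].

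**Lemma 3.** *Let $m,w\in S_h^3$ satisfy $|m|=1$ and $m\cdot w=0$ at the nodes. Define nodewise $r=|m+w|$ and $p=(m+w)/r$. Then*
$$\|\nabla p\|^2+\|\nabla r\|^2\le\|\nabla(m+w)\|^2+2\nu_h\|\nabla w\|^2 .$$

*Proof.* All products in this proof are nodewise. Write $\nu=\nu_h$ and
$$Q_\pm(f)=\sum_{\pm\kappa_e>0}|\kappa_e||\delta f|^2,\qquad Q(f)=Q_+(f)-Q_-(f)=\|\nabla f\|^2 .$$
Then $Q_-\le\nu Q$ and $Q_+\le(1+\nu)Q$.

Let $a=|w|$, so that $r^2=1+a^2$. For scalar $f$ we have $|\delta(fp)|^2=f_y^2+f_z^2-2f_yf_z\,p_y\cdot p_z$. Taking $f=r$, $f=1$ and $f=a$ gives
$$|\delta(rp)|^2-|\delta p|^2-|\delta(ap)|^2=-2(p_y\cdot p_z)(r_yr_z-1-a_ya_z)=-(p_y\cdot p_z)\big(|\delta a|^2-|\delta r|^2\big).$$
Moreover $|\delta r|\le|\delta a|\le|\delta w|$ and $|\delta(ap)|\ge|\delta a|$. The last inequality gives $Q(ap)\ge Q_+(a)/(1+\nu)$.

Multiply the identity by $\kappa_e$, sum over the edges, and use $|p_y\cdot p_z|\le1$:
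$$\begin{aligned}Q(m+w)-Q(p)&\ge\frac{Q_+(a)}{1+\nu}-Q_+(a)-Q_-(a)+[r]^2\\&\ge-\frac{\nu}{1+\nu}Q_+(w)-Q_-(w)+Q(r)\ \ge\ Q(r)-2\nu Q(w).\qquad\square\end{aligned}$$

## 4. The discrete energy law

Define nodewise $\omega^n=w^n/|m^n|$ and $q^n=(1+|\omega^n|^2)^{1/2}-1$. In both schemes, $(1+q^n)p^{n+1}=p^n+\omega^n$ at the nodes. Therefore, at the nodes,
$$|p^{n+1}-p^n-\omega^n|=q^n,\qquad |p^{n+1}-p^n|^2\le2q^n\le|w^n|^2,\qquad q^n\le|w^n|. \tag{8}$$
In particular $|m^{n+1}-m^n|\le|w^n|$ there. For (F), orthogonality also gives
$$|m^{n+1}|^2=|m^n|^2+|w^n|^2\quad\text{at the nodes}. \tag{9}$$

**Lemma 4.** *Inequality (7) holds, and*
$$\max_n\big(\|m^n\|_{H^1}+\|\nabla w^n\|+\|u^n\|_{H^1}+\|\dot u^n\|+\|\sigma^n\|\big)\le C,$$
$$\sum_n\big(k\|v^n\|^2+\|\dot u^{n+1}-\dot u^n\|^2+\|\sigma^{n+1}-\sigma^n\|^2\big)\le C .$$
*For (P), also $\sum_n\|q^n\|_{H^1}^2\le C$.*

*Proof.* **The identity.** Let $\mu^n=Z(p^{n+1},p^{n+1})-Z(p^n,p^n)$, so that
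$$\varepsilon(u^{n+1}-u^n)=\mathbb C^{-1}(\sigma^{n+1}-\sigma^n)+\mu^n .$$
Test (5) with $w^n$ and (6) with $u^{n+1}-u^n$, and add. This gives
$$\mathcal E^{n+1}-\mathcal E^n+\alpha k\|v^n\|^2+k(\pi(p^n),v^n)+D^n+\tfrac12\|\dot u^{n+1}-\dot u^n\|^2+\tfrac12\|\sigma^{n+1}-\sigma^n\|_*^2=R^n, \tag{10}$$
where
$$D^n=\tfrac12\|\nabla(m^n+w^n)\|^2-\tfrac12\|\nabla m^{n+1}\|^2+(\theta-\tfrac12)\|\nabla w^n\|^2,$$
$$R^n=-(\sigma^{n+1}-\sigma^n,\mu^n)-\big(\sigma^n,\mu^n-2Z(p^n,\omega^n)\big).$$
For (F), clearly $D^n\ge0$. For (P), Lemma 3 and $\theta\ge\frac12+\nu_h$ give $D^n\ge\frac12\|\nabla q^n\|^2$.

We have
$$\mu^n-2Z(p^n,\omega^n)=2Z(p^n,p^{n+1}-p^n-\omega^n)+Z(p^{n+1}-p^n,p^{n+1}-p^n).$$
By (8) and convexity on each element, this is bounded pointwise by $Cq^n$. Hence
$$|R^n|\le C\|\sigma^{n+1}-\sigma^n\|\,\|w^n\|+C(|\sigma^n|,q^n). \tag{11}$$

**Stability.** By (8) and (11), $|R^n|\le Ck(\|\sigma^n\|+\|\sigma^{n+1}\|)\|v^n\|$. By Korn's inequality and $|p^n|\le1$, there are constants $C_0,c>0$ with
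$$G^n:=\mathcal E^n+C_0\ge c\big(1+\|\nabla m^n\|^2+\|\dot u^n\|^2+\|\sigma^n\|^2+\|u^n\|_{H^1}^2\big).$$
Therefore
$$|R^n|+k|(\pi(p^n),v^n)|\le\tfrac\alpha2k\|v^n\|^2+Ck(G^n+G^{n+1}).$$
The discrete Gronwall lemma applied to (10) bounds $G^n$, $\sum_nD^n$, and the sum in the statement.

In particular $\sum_n\|w^n\|^2\le Ck$. The remaining bounds follow from (8), the lower bound on $D^n$, and
$$\|m^n\|\le\|m^0\|+C\sum_j\|w^j\|,\qquad\|\nabla(m^n+w^n)\|^2\le\|\nabla m^{n+1}\|^2+2D^n .$$

**The remainder.** It remains to show $\sum_n|R^n|\le Ck^{1/10}$. The first term in (11) sums to $O(k^{1/2})$ by Cauchy–Schwarz.

For (P), we have $\sum_n\|q^n\|_{L^1}\le Ck$ by (8), and $\sum_n\|q^n\|_{L^6}^2\le C$ by Sobolev's inequality. The interpolation inequality $\|q\|\le\|q\|_{L^1}^{2/5}\|q\|_{L^6}^{3/5}$ and Hölder's inequality give
$$\sum_n(|\sigma^n|,q^n)\le C\Big(\sum_n\|q^n\|_{L^1}\Big)^{2/5}\Big(\sum_n\|q^n\|_{L^6}^2\Big)^{3/10}N^{3/10}\le Ck^{1/10}.$$

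For (F), split $\{0,\dots,N-1\}$ into blocks $W$ of $L$ consecutive indices, the last possibly shorter. Let $s=s(W)$ be the first index of $W$. At the nodes $q^n\le|m^{n+1}|-|m^n|$, so by (9)
$$\Big(\sum_{n\in W}q^n\Big)^2\le|m^{s+|W|}|^2-|m^s|^2=\sum_{n\in W}|w^n|^2 .$$
The bound on the stress increments gives $\sum_W\sum_{n\in W}\|\sigma^n-\sigma^s\|^2\le CL^2$. Using $|\sigma^n|\le|\sigma^s|+|\sigma^n-\sigma^s|$ and Cauchy–Schwarz, we obtain
$$\sum_n(|\sigma^n|,q^n)\le C(N/L+1)^{1/2}k^{1/2}+CLk^{1/2}.$$
With $L=\lceil k^{-1/3}\rceil$ this is $O(k^{1/6})$. Summing (10) proves (7). $\square$

## 5. Compactness, momentum equation and energy inequality

By Lemma 4, $(m_{hk},u_{hk})$ is bounded in $H^1(\Omega_T)$. Fix a subsequence with weak limit $(m,u)$. The limit inherits the bounds of Lemma 4 and has the required initial traces.

By Rellich's theorem and Lemma 4, $m^\pm\to m$ and $u^\pm\to u$ strongly in $L^2(\Omega_T)$ and weakly in $L^2(0,T;H^1)$. At the nodes,
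$$|m^n-p^n|^2=(|m^n|-1)^2\le\sum_j|w^j|^2 .$$
Hence
$$\|m^n-p^n\|+\big\|I|m^n|-1\big\|\le Ck^{1/2}, \tag{12}$$
and $p^\pm\to m$ in $L^2(\Omega_T)$. Since $\||p^n|-1\|\le h\|\nabla p^n\|\le h[m^n]$, we get $|m|=1$.

The difference $\partial_tm_{hk}-v^-$ vanishes for (F). For (P), its $L^1(\Omega_T)$ norm is at most $\sum_n\|q^n\|_{L^1}\le Ck$. Thus $v^-\rightharpoonup m_t$ in $L^2(\Omega_T)$.

As $p^\pm$ is uniformly bounded and converges in measure, $\sigma^\pm\rightharpoonup\sigma(u,m)$ and $H(u^-,p^-)\rightharpoonup H(u,m)$ in $L^2(\Omega_T)$.

Consequently, if $\varphi^n\in S_h^3$ are uniformly bounded and $\varphi^-\to\varphi$ in $L^2(\Omega_T)$, then
$$k\sum_nF^n(\varphi^n)\to\int_0^T(F,\varphi). \tag{13}$$
Indeed, $I(\varphi^-/|m^-|)\to\varphi$ by (12), and $\varphi^-\times m^-\to\varphi\times m$, both strongly in $L^2(\Omega_T)$.

**Momentum equation.** By Lemma 4, $\dot u_{hk}$ differs from $\dot u^+=\partial_tu_{hk}$ by $O(k^{1/2})$ in $L^2(\Omega_T)$. Let $J_h$ be the $H^1$-orthogonal projection onto $V_h$; it converges strongly to the identity on $V$. Test (6) with $J_h\psi(t)$ and integrate by parts in time:
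$$\int_0^T\big[-(\dot u_{hk},J_h\psi_t)+(\sigma^+,\varepsilon(J_h\psi))-\ell(J_h\psi)\big]=(\dot u^0,J_h\psi(0)).$$
Passing to the limit gives (2).

**Energy inequality.** From (7), for a.e. $t$,
$$\mathcal E^+(t)+\int_0^t\big[\alpha\|v^-\|^2+(\pi(p^-),v^-)\big]\le\mathcal E^0+Ck^{1/10}. \tag{14}$$
Under the hypotheses of (b), $\mathcal E^0\to\mathcal E_0$, and $\pi(p^-)\to\pi(m)$ strongly in $L^2(\Omega_T)$ by dominated convergence. Integrate (14) over an arbitrary measurable set of times. The terms with $\ell$ and $\pi$ converge, and the quadratic terms are weakly lower semicontinuous. This proves (3).

To finish (a) and (b), it remains to prove (1).

## 6. The limit in the LLG equation

The classical argument uses $\nabla w^-\to0$ in $L^2(\Omega_T)$. At the endpoint value of $\theta$, the energy law only shows that $\nabla w^-$ is bounded.

We first cut out the nodes where $w^n$ is large. On the remaining nodes we use (5) a second time, with a test function built from $w^n$. This step is in the spirit of the truncation method of Boccardo and Murat [9]. The term left over cancels in time.

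### 6.1 A small majorant

**Lemma 5.** *There are $A^n\in S_h$ with $A^n\ge|m^n+w^n|-|m^n|\ge0$ at the nodes and $k\sum_n\|A^n\|_{H^1}^2\to0$.*

*Proof.* For (P), take $A^n=q^n$ and use Lemma 4.

For (F), let $x_n=I|m^n|$ for $0\le n\le N$. These functions are bounded in $H^1$, and they are nondecreasing in $n$ by (9). Set $x_n=x_0$ for $-N\le n<0$, $x_n=x_N$ for $N<n\le2N$, and $x_n=0$ otherwise. Define a normalized discrete Hilbert transform:
$$A^n=\frac1{S}\sum_{j=1}^N\frac{x_{n+j}-x_{n+1-j}}{2j-1},\qquad S=\sum_{j=1}^N\frac1{2j-1}\ge\tfrac12\log N .$$
For $0\le n<N$, monotonicity shows that every numerator is at least $x_{n+1}-x_n$. Hence $A^n\ge x_{n+1}-x_n$.

The map $(x_n)\mapsto(A^n)$ is a convolution on $\mathbb Z$. At frequency $\tau$ its multiplier has modulus
$$\frac2S\,\Big|\sum_{j=1}^N\frac{\sin((2j-1)\tau/2)}{2j-1}\Big|\le\frac CS,$$
because the Fourier partial sums of the square wave are uniformly bounded. Plancherel's theorem in $\ell^2(\mathbb Z;H^1)$ gives
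$$k\sum_n\|A^n\|_{H^1}^2\le CkN/S^2\le C/(\log N)^2 .\qquad\square$$

### 6.2 Cutoff functions

Fix $\zeta\in C^\infty(\overline{\Omega_T})^3$ and parameters $M\ge2$, $L\in\mathbb N$, $\gamma\in(0,1]$. From now on $C$ may depend on $\zeta$, but not on $M,L,\gamma$.

Split the time indices into blocks $W$ of length $L$ with first index $s$, as in Lemma 4. Define nodewise
$$\rho=|m^N|,\qquad g=\Big(1-\frac{\log\rho}{\log M}\Big)_+,\qquad \chi_W=\Big(1-\frac{3M}{\gamma^2}\sum_{n\in W}A^n\Big)_+ .$$
In both schemes, $1\le|m^n|\le\rho$ at the nodes for all $n$. We have $[\rho]+[g]\le C$, and $\|1-g\|\to0$ by (12). Writing $\chi^n=\chi_W$ for $n\in W$, Lemma 5 gives
$$k\sum_n\big(\|1-\chi^n\|^2+[\chi^n]^2\big)\to0\qquad\text{for fixed }M,L,\gamma. \tag{15}$$

Call a node *active* for $W$ if $g\chi_W>0$ there. At an active node,
$$|m^n|\le\rho<M\quad\text{and}\quad|w^n|\le\gamma\qquad\text{for all }n\in W. \tag{16}$$
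The second bound holds because $|w^n|^2=|m^n+w^n|^2-|m^n|^2\le A^n(2M+A^n)$ and $A^n\le\gamma^2/(3M)$.

### 6.3 The first test function

For $n\in W$, define nodewise
$$\zeta_W=\zeta(t_s),\qquad\eta=g\chi_W\zeta_W,\qquad c^n=g\chi_Wm^n,\qquad\varphi^n=m^n\times\eta=c^n\times\zeta_W .$$
Then $\varphi^n\in\mathcal K^n$ and $|c^n|\le M$. At the nodes,
$$|c^n-m^n|\le(1-g)+(1-\chi^n)+(|m^n|-1).$$
So $c^-\to m$ in $L^2(\Omega_T)$. Since $|\varphi^--c^-\times\zeta|\le CM(h+Lk)$, also $\varphi^-\to m\times\zeta$.

Put $b^n=m^n+\theta w^n$. Then $[b^n]\le C$ and $b^-\rightharpoonup m$ in $L^2(0,T;H^1)$. By (5) and (13),
$$k\sum_n(\nabla b^n,\nabla\varphi^n)\to\int_0^T(F,m\times\zeta). \tag{17}$$

Orient every edge so that $\rho_z\le\rho_y$. We use (4) and the product rule $\delta(f\tilde f)=\delta f\,\tilde f_y+f_z\,\delta\tilde f$. They give $(\nabla b^n,\nabla\varphi^n)=X_1^n+X_2^n+X_3^n$, where
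$$\begin{aligned}X_1^n&=\sum_e\kappa_e\,\delta b^n\cdot(c^n_z\times\delta\zeta_W),\\X_2^n&=\sum_e\kappa_e\,\delta b^n\cdot(m^n_z\times\zeta_{W,y})\,(\chi^n_y\,\delta g+g_z\,\delta\chi^n),\\X_3^n&=\sum_e\kappa_e\,\delta b^n\cdot(\delta m^n\times\eta_y).\end{aligned}$$

By the choice of orientation,
$$|m_z^n||\delta g|\le\frac{\rho_z\log(\rho_y/\rho_z)}{\log M}\le\frac{|\delta\rho|}{\log M}.$$
Also $|m^n_z|g_z\le M$. These two bounds yield
$$|X_2^n|\le\frac C{\log M}+CM[\chi^n],\qquad [c^n]\le C+M[\chi^n].$$

In $X_1^n$, split $\kappa_e$ into its element contributions, each of size at most $C|K|/\operatorname{diam}(K)^2$. On each $K$, replace $c^n_z$ by the mean of $c^n$ over $K$, and apply (4) on $K$. This gives
$$|X_1^n-(\nabla b^n,c^n\times\nabla\zeta_W)|\le Ch\|\nabla b^n\|\,\|\nabla c^n\| .$$
Since $\nabla\zeta_W\to\nabla\zeta$ uniformly, $k\sum_nX_1^n\to\int_0^T(\nabla m,m\times\nabla\zeta)$. Together with (15) and (17), we obtain
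$$\Big|\int_0^T\big[(\nabla m,m\times\nabla\zeta)-(F,m\times\zeta)\big]\Big|\le\frac C{\log M}+\limsup_{h,k\to0}\Big|k\sum_nX_3^n\Big|. \tag{18}$$

### 6.4 The second test function

**Lemma 6.** *There is $C_{L,M}$, independent of $\gamma$, such that*
$$\limsup_{h,k\to0}\Big|k\sum_nX_3^n\Big|\le\frac{CM}L+C_{L,M}\,\gamma .$$

*Proof.* Fix a block $W$ and $n\in W$. Call an edge *good* if both endpoints are active. Let $\sum'$ denote summation over the good edges.

**Other edges.** Consider an edge that is not good. If $y$ is inactive, then $\eta_y=0$. Otherwise $\rho_z\le\rho_y<M$, so $g_z>0$, and therefore $\chi^n_z=0$. In that case $|\eta_y|\le C|\delta\chi^n|$ and $|\delta m^n|\le2M$.

These edges thus contribute at most $CM[\chi^n]$ to $X_3^n$. On the good edges substitute $\delta m^n=\delta b^n-\theta\,\delta w^n$. This gives
$$\Big|X_3^n+\theta\sum\nolimits'\kappa_e\,\delta b^n\cdot(\delta w^n\times\eta_y)\Big|\le CM[\chi^n]. \tag{19}$$

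**Using the equation again.** Define nodewise
$$\xi^n=\eta\times\frac{m^n}{|m^n|^2},\qquad\beta^n=w^n\cdot\xi^n,\qquad\psi^n=w^n\times\eta-\beta^nm^n .$$
At each node, $\psi^n$ is the orthogonal projection of $w^n\times\eta$ onto $(m^n)^\perp$. Hence $\psi^n\in\mathcal K^n$. By (16), $|\beta^n|+|\psi^n|\le C\gamma\,g\chi^n$ at every node.

On an edge that is not good, $g\chi^n$ vanishes at an endpoint, so $|\delta\psi^n|\le C\gamma|\delta(g\chi^n)|$. Lemma 4 gives $|F^n(\psi)|\le C(1+\|v^n\|)\|\psi\|_{L^\infty}$. Testing (5) with $\psi^n$ therefore yields
$$\Big|\sum\nolimits'\kappa_e\,\delta b^n\cdot\delta\psi^n\Big|\le C\gamma\big(1+\|v^n\|+[\chi^n]\big). \tag{20}$$

**Algebra on a good edge.** Put
$$\Lambda=|\delta\eta|+\sum_{j\in W}\big(|\delta m^j|+|\delta w^j|\big),\qquad\text{so that}\qquad\sum_e|\kappa_e|\Lambda^2\le CL^2\big(1+[\chi_W]^2\big).$$
The constants in $O(\cdot)$ below may depend on $L$ and $M$, but not on $\gamma$. The bounds (16) hold at both endpoints. The product rule gives
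$$\delta\psi^n=\delta w^n\times\eta_y-\delta\beta^n\,m^n_y+O(\gamma\Lambda). \tag{21}$$

The map $x\mapsto x/|x|^2$ is 1-Lipschitz on $\{|x|\ge1\}$, and $|m_y^n-m^s_y|\le L\gamma$. Hence $|\delta\xi^n|\le C\Lambda$ and $|\xi^n_y-\xi^s_y|\le CL\gamma$. It follows that
$$\delta\beta^n=\delta w^n\cdot\xi^s_y+O(\gamma\Lambda),\qquad|\delta\beta^n|\le C\min(\gamma,\Lambda). \tag{22}$$

Orthogonality gives $0=\delta(w^n\cdot m^n)=\delta w^n\cdot m^n_y+w^n_z\cdot\delta m^n$, so $\delta w^n\cdot m_y^n=O(\gamma\Lambda)$. Also $\delta(|m^n|^2)=\delta(|m^s|^2)+O(\gamma\Lambda)$; this is trivial for (P) and follows from (9) for (F). Since $2\,\delta m^n\cdot m^n_y=\delta(|m^n|^2)+|\delta m^n|^2$, we get
$$\delta b^n\cdot m^n_y=\tfrac12\delta(|m^s|^2)+\tfrac12|\delta m^n|^2+O(\gamma\Lambda). \tag{23}$$

Combining (21)–(23) with $|\delta(|m^s|^2)|\le2M|\delta m^s|$ gives
$$\delta b^n\cdot(\delta w^n\times\eta_y)=\delta b^n\cdot\delta\psi^n+\tfrac12\,\delta(|m^s|^2)\;\delta w^n\cdot\xi^s_y+O(\gamma\Lambda^2). \tag{24}$$

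**Cancellation in time.** For (P), the middle term on the right of (24) vanishes. For (F), it depends on $n\in W$ only through $w^n$, and $\sum_{n\in W}w^n=m^{s+|W|}-m^s$. The set of good edges is the same for all $n\in W$. Hence
$$\Big|\sum_{n\in W}\sum\nolimits'\kappa_e\,\delta(|m^s|^2)\,\delta w^n\cdot\xi^s_y\Big|\le CM\,[m^s]\,[m^{s+|W|}-m^s]\le CM,$$
with $C$ independent of $L$.

There are at most $N/L+1$ blocks. So (19), (20) and (24) give
$$\Big|k\sum_nX_3^n\Big|\le CM\Big(\frac TL+k\Big)+CMk\sum_n[\chi^n]+C_{L,M}\,\gamma\,k\sum_n\big(1+\|v^n\|+[\chi^n]^2\big).$$
Lemma 4 and (15) finish the proof. $\square$

Insert Lemma 6 into (18). The left side of (18) does not depend on $\gamma,L,M$. Let $\gamma\to0$, then $L\to\infty$, then $M\to\infty$. This proves (1) and completes the proof of Theorem 1(a) and (b).

## 7. Proof of Theorem 1(c)

### Uniqueness

We use the relative energy method, as [11, 13] do for LLG. Let $(m,u)$ be a weak solution, and put $f=H(u,m)-\pi(m)$ and $\lambda=|\nabla m|^2-f\cdot m$. Bars denote the same quantities for $(\bar m,\bar u)$.

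By density, (1) holds at almost every time for all $\zeta\in H^1(\Omega)^3$. Taking $\zeta=\varphi\times m$ gives
$$(\nabla m,\nabla\varphi)=\int_\Omega(f+\lambda m-\alpha m_t-m\times m_t)\cdot\varphi\qquad\text{for }\varphi\in H^1\cap L^\infty. \tag{25}$$
For $\bar m$, the bracket lies in $L^2(\Omega_T)$. It therefore equals $-\Delta\bar m$, with $\Delta$ the Neumann Laplacian.

Define
$$B=(\nabla m,\nabla\bar m)+(u_t,\bar u_t)+(\mathbb C^{-1}\sigma,\bar\sigma)-\ell(u)-\ell(\bar u).$$
The triple $(m,u,u_t)$ is weakly continuous in $H^1\times V\times L^2$, and $u_t(0)=\dot u_0$ by (2). The barred triple is strongly continuous. Thus $B$ is continuous and $B(0)=2\mathcal E_0$.

Mollifying $(m,u)$ in time and using both momentum equations gives, in the sense of distributions,
$$\begin{aligned}\tfrac d{dt}(\nabla m,\nabla\bar m)&=(\nabla m,\nabla\bar m_t)-(m_t,\Delta\bar m),\\ \tfrac d{dt}\big[(u_t,\bar u_t)-\ell(\bar u)\big]&=(u_t,\bar u_{tt})-(\sigma,\varepsilon(\bar u_t)),\\ \tfrac d{dt}\big[(\mathbb C^{-1}\sigma,\bar\sigma)-\ell(u)\big]&=-(u_t,\bar u_{tt})-2(\bar\sigma,Z(m,m_t))+\big(\sigma,\varepsilon(\bar u_t)-2Z(\bar m,\bar m_t)\big).\end{aligned}$$

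Put $d=m-\bar m$, and note that $m\cdot\bar m_t=d\cdot\bar m_t$ and $\bar m\cdot m_t=-d\cdot m_t$. Add the three identities. Use (25) with $\varphi=\bar m_t$, and use the formula for $\Delta\bar m$. The result is
$$B'+2\alpha(m_t,\bar m_t)+(\pi(m),\bar m_t)+(\pi(\bar m),m_t)=J, \tag{26}$$
where
$$J=-(d\times d_t,\bar m_t)+2(\sigma-\bar\sigma,Z(d,\bar m_t))-2(\bar\sigma,Z(d,d_t))+\int_\Omega(\lambda-\bar\lambda)\,d\cdot\bar m_t-\int_\Omega\bar\lambda\,d\cdot d_t .$$
Choosing $(m,u)=(\bar m,\bar u)$ shows that the regular solution satisfies (3) with equality, for every $t\in[0,T]$.

Now let $(m,u)$ satisfy (3), and set
$$\Phi=\mathcal E+\bar{\mathcal E}-B+\tfrac12\|d\|^2=\tfrac12\big(\|d\|_{H^1}^2+\|u_t-\bar u_t\|^2+\|\sigma-\bar\sigma\|_*^2\big).$$
Add the two energy relations and subtract the integral of (26). For a.e. $t$,
$$\Phi(t)+\alpha\int_0^t\|d_t\|^2\le\int_0^t\big[(d-\pi(m)+\pi(\bar m),d_t)-J\big].$$

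We have $|d|\le2$ and $\|d\|_{L^6}\le C\Phi^{1/2}$. The functions $\bar\sigma,\bar f,\bar\lambda$ are bounded in $L^3$, uniformly in time. Hence $\|f-\bar f\|\le C\Phi^{1/2}$. Moreover,
$$|\lambda-\bar\lambda|\le|\nabla d|^2+C|\nabla d|+|f-\bar f|+|\bar f||d| .$$
By Hölder's inequality, the integrand on the right is at most $C\Phi+C\Phi^{1/2}\|d_t\|$. Young's inequality and Gronwall's lemma give $\Phi=0$. So $(m,u)=(\bar m,\bar u)$.

### Strong convergence

By (a), (b) and uniqueness, the convergences of Section 5 hold for the whole sequence.

Integrate (14) over $(0,T)$. Each quadratic term is weakly lower semicontinuous, the other terms converge, and the limit satisfies the energy equality. So each quadratic term converges. Hence $\nabla m^+$, $\dot u^+=\partial_tu_{hk}$ and $\sigma^+$ converge strongly in $L^2(\Omega_T)$. Korn's inequality and continuity of time translations then give strong convergence of $\nabla u_{hk}$ and $\nabla m_{hk}$.

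Next, $m^N\rightharpoonup\bar m(T)$ and $u^N\rightharpoonup\bar u(T)$ in $H^1$, by Lemma 4 and convergence of traces. Summing (6) over $n$ gives $\dot u^N\rightharpoonup\bar u_t(T)$ in $L^2$. The same argument, applied to (7) with $j=N$, shows that $v^-\to\bar m_t$ strongly in $L^2(\Omega_T)$. This finishes the proof for (F).

For (P), let $a$ be the elementwise mean of $|v^-|$. By (8) and equivalence of norms on each element,
$$|\partial_tm_{hk}-v^-|\le C\min(a,ka^2).$$
Since $a\to|\bar m_t|$ in $L^2(\Omega_T)$, the right side tends to zero in $L^2(\Omega_T)$ by Vitali's theorem. $\square$

## 8. Proof of Theorem 2

**Reduction to one cube.** Split $Y=[-\frac12,\frac12]^3$ into the six Kuhn tetrahedra around a main diagonal. This triangulation is nonobtuse and invariant under $x\mapsto-x$. Tile $\Omega$ by $N^3$ copies of $Y/N$, with neighbouring copies being mirror images. Let $k=T/N$.

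Finite element functions on $Y$ extend to $\Omega$ by these reflections. For such functions, (5) holds cube by cube provided that
$$\mu\,(\alpha w^n+m^n\times w^n,\varphi)_Y+(\nabla(m^n+\theta w^n),\nabla\varphi)_Y=0,\qquad\mu=\frac1{NT}, \tag{27}$$
for all nodally tangent $\varphi$ on $Y$. By unique solvability, it suffices to study (27).

Unique solvability also shows that the symmetry $m(-x)=\operatorname{diag}(-1,-1,1)\,m(x)$ is preserved, since this matrix is a rotation. Take $m^0$ with this symmetry. Let a prime denote the first two components. Then $(m^n)'$ and $(w^n)'$ are odd. Put $a_n=\|(m^n)'\|_\infty$.

**Claim.** There are $\epsilon>0$ and $\Gamma>1$, independent of $N$, with the following property. If $\mu,a_n,a_{n+1}\le\epsilon$ and $m^n_3>0$, then $m_3^{n+1}>0$ and $a_{n+1}\ge\Gamma a_n$.

Write $m=m^n$, $w=w^n$ and $r=|m+w|$. At the nodes $m^{n+1}\cdot m=1/r>0$. For small $\epsilon$ this forces $m^{n+1}_3>0$ and $r\le1+C\epsilon^2$.

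Every $\varphi'\in S_h^2$ extends uniquely to a tangent $\varphi$, and $\|\varphi_3\|_\infty\le C\epsilon\|\varphi'\|_\infty$. This applies to $w$ as well. Moreover $\|1-m_3\|_\infty\le a_n^2$.

Take $\varphi'=m'+\theta w'$ in (27). On the fixed finite-dimensional space of odd functions, $\|\nabla\cdot\|_{L^2(Y)}$ is a norm. Therefore
$$\|m'+\theta w'\|_\infty\le C\epsilon\,(a_n+\|w'\|_\infty).$$
This gives $(1-C\epsilon)a_n\le(\theta+C\epsilon)\|w'\|_\infty$, and hence
$$(1+C\epsilon^2)\,a_{n+1}\ge\|m'+w'\|_\infty\ge\Big(\frac{1-C\epsilon}{\theta+C\epsilon}-1\Big)a_n .$$
Since $\theta<\frac12$, the claim follows for small $\epsilon$.

**Conclusion.** On $Y$, choose nodewise
$$m^0=\big(N^{-2}x_1,\ 0,\ (1-N^{-4}x_1^2)^{1/2}\big).$$
Its extension tends to $(0,0,1)$ in $W^{1,\infty}(\Omega)$. By the claim, for large $N$ we have $a_n>\epsilon$ for some $n=O(\log N)<N$. For this $n$, oddness and scaling give $\|\nabla m^n\|^2_{L^2(\Omega)}\ge c\,\epsilon^2N^2$. Therefore
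$$\|\nabla m_{hk}\|^2_{L^2(\Omega_T)}\ge\frac k6\|\nabla m^n\|^2\ge c'N\to\infty .\qquad\square$$
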